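\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ul}{\underline}
\newcommand{\isom}{\cong}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Effective cones of Bott-Samelson varieties]{Effective cones of Bott-Samelson varieties:\\ a counterexample and a formula}
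\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Anderson's description of the effective cone of a Bott-Samelson variety is false as stated: it fails for a word of length five for $SL_3$. We replace it by a piecewise-linear formula for the number of sections of any line bundle, which determines the effective cone for every word, in every characteristic. The main tools are cyclic rotation of the word and a Frobenius splitting. We also give a short proof of the extremality assertion in Anderson's theorem, which holds in general, and a condition under which his generators do suffice.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Deciding which line bundles have sections is one of the first steps in the birational geometry of a projective variety. For the Bott-Samelson variety of a reduced word this is easy: a Borel subgroup has a dense orbit, and the components of its complement generate the effective cone. For other words there can be infinitely many invariant prime divisors. The main theorem of Anderson's article \cite{anderson} gives a list of generators meant to cover all words. That list is incomplete, so the theorem as stated has no proof, simple or otherwise. Our goals are to exhibit missing divisors, to prove a correct statement in the same generality, and to give short proofs of parts of the original statement that survive.

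We begin with the notation needed for the statements; see \S\ref{s.prelim} for details. Let $G$ be a reductive or Kac-Moody group, let $\ul\alpha=(\alpha_1,\ldots,\alpha_d)$ be any sequence of simple roots, and let $X=X(\ul\alpha)$ be the Bott-Samelson variety. Its standard divisors $X_1,\ldots,X_d$ form a basis of $\Pic X$. The natural map $\phi_i\colon X\to G/B$ has image $X(w_i)$, where $w_i$ is the Demazure product of the first $i$ reflections. When $w_i=w_{i-1}$, let $\Sigma_i$ be the component of $\phi_i^{-1}X(w_is_{\alpha_i})$ which dominates $X(\alpha_1,\ldots,\alpha_{i-1})$. Theorem~1.1 of \cite{anderson} makes two assertions:
\begin{itemize}
\item[(A)] the divisors $X_i$ and $\Sigma_i$ generate $\Eff(X)$;
\item[(B)] the ray through each $\Sigma_i$ is extremal.
\end{itemize}

\begin{theorem}\label{t.false}
Let $G=SL_3$, with simple roots $\alpha,\beta$, and let $\ul\alpha=(\alpha,\beta,\alpha,\alpha,\ldots,\alpha)$ have length $d\geq5$. Then \textup{(A)} is false, and $\Eff(X)$ has at least $\binom{d-2}{2}$ extremal rays.
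\end{theorem}

This variety parametrizes points $x_3,\ldots,x_d$ on a moving line in the plane. The list in (A) contains the divisors $\{x_3=x_4\}$ and $\{x_4=x_5\}$, but it misses $\{x_3=x_5\}$. For $d\geq 9$, the bound of $2d-1$ rays deduced from (A) in \cite{anderson} fails too.

The replacement for (A) uses a piecewise-linear map $\delta=\delta_{\ul\alpha}\colon\Z^d\to\Z^d$, defined by recursion on $d$ starting from the empty word. Given $n\in\Z^d$, set
\begin{equation}\label{e.rule}
\begin{aligned}
 \mu_k&=\min\{\,n_l \mid k\leq l\leq d,\ \alpha_l=\alpha_d\,\} &&(1\leq k\leq d),\\
 n'_k&=n_k-\tfrac12\langle\alpha_d,\alpha_k^\vee\rangle(\mu_k+\mu_{k+1}) &&(1\leq k<d),
\end{aligned}
\end{equation}
and let
\[
 \delta_{\ul\alpha}(n)=\bigl(\delta_{(\alpha_1,\ldots,\alpha_{d-1})}(n'_1,\ldots,n'_{d-1}),\ n_d\bigr).
\]
(Each $n'_k$ is an integer, because $\mu_k=\mu_{k+1}$ unless $\alpha_k=\alpha_d$.) Write $\N=\Z_{\geq0}$.

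\begin{theorem}\label{t.main}
For every word $\ul\alpha$ and all integers $c_1,\ldots,c_d$,
\[
 h^0\bigl(X,\OO(c_1X_1+\cdots+c_dX_d)\bigr)=\#\{\,n\in\N^d \mid \delta_j(n)\leq c_j \text{ for all } j\,\}.
\]
Consequently $\Eff(X)$ is generated by $X_1,\ldots,X_d$ and the effective classes $\sum_j\delta_j(n)X_j$, for $n\in\N^d$. Finitely many $n$ suffice: subdivide $\R_{\geq0}^d$ into finitely many rational polyhedral cones on which $\delta$ is linear, and take a generator of each ray.
\end{theorem}

In particular, these dimensions and cones do not depend on the characteristic. The reduction of codimension-two cycles to divisors in \cite[Theorem~1.2]{anderson} does not use (A). So the finite generation asserted there remains true, provided the cones $\Eff(X_i)$ are computed by Theorem~\ref{t.main}.

\begin{theorem}\label{t.true}
Assertion \textup{(B)} holds for every word. Assertion \textup{(A)} holds whenever the roots $w_i(\alpha_i)$, for $i$ such that $w_i=w_{i-1}$, are linearly independent.
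\end{theorem}

For globally generated line bundles, which were classified by Lauritzen and Thomsen \cite{lt}, bases of sections were constructed by Lakshmibai, Littelmann, and Magyar \cite{llm}, and by Fujita \cite{fujita}, who describes the corresponding polytopes by piecewise-linear inequalities. To reach all line bundles, we need one basis adapted to all the divisors $X_j$ at once. The idea of such a basis comes from the theta functions of Gross, Hacking, Keel, and Kontsevich \cite{ghkk}. The property is known as valuative independence; it was proved for cluster theta functions in \cite{cmmm}, and Blum and Liu construct such bases for Calabi-Yau pairs \cite{bl}. Our construction is direct and uses none of these results, but both of its ingredients have appeared before. The rotation of a word is a coordinate version of a composite of the reflection maps of Shen and Weng \cite{sw}. The Frobenius splitting is that of Mehta and Ramanathan \cite{mr}, and its interaction with leading terms in Bott-Samelson coordinates was studied by Knutson \cite{knutson}.

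We compute the effect of rotation on leading terms in \S\ref{s.rotate}, and deduce Theorem~\ref{t.main} in \S\ref{s.sections}. The counterexample is in \S\ref{s.example}, together with the location of the gap in \cite{anderson}; the disproof of (A) can be read on its own. Theorem~\ref{t.true} is proved in \S\ref{s.orbit}.

\section{Preliminaries and notation}\label{s.prelim}

We work over an algebraically closed field $\Bbbk$, and use \cite{jantzen,kumar,mathieu} for standard facts about groups and flag varieties. Let $B$ and $B^-$ be opposite Borel subgroups with common torus $T$ and unipotent radicals $U$ and $U^-$. We take $G$ simply connected, which does not change $X$, so that the fundamental weights $\varpi_\alpha$ are characters of $T$. The Schubert variety $X(w)$ is the closure of the cell $X(w)^\circ=BwB/B$, on which $U^w=U\cap wU^-w^{-1}$ acts simply transitively. We also write $w$ for the point $wB$.

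With $P_\alpha$ denoting a minimal parabolic subgroup,
\[
 X=X(\ul\alpha)=P_{\alpha_1}\times^B\cdots\times^BP_{\alpha_d}/B .
\]
This is a tower of $\PP^1$-bundles, on which $B$ acts through a connected solvable algebraic group. We have $\phi_i[g_1,\ldots,g_d]=g_1\cdots g_iB$, and $X_i$ is the locus where $g_i\in B$. If $w_i=w_{i-1}$, a fiber of $G/B\to G/P_{\alpha_i}$ through a point of $X(w_i)^\circ$ has exactly one point in $X(w_is_{\alpha_i})$. This is why $\Sigma_i$ is a well-defined prime divisor.

Let $p_\alpha(z)$ be the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\to P_\alpha$. Abbreviate $p_i=p_{\alpha_i}(z_i)$ and $g_{i,j}=p_ip_{i+1}\cdots p_j$, an empty product being $e$. The map $(z_1,\ldots,z_d)\mapsto[p_1,\ldots,p_d]$ identifies $\A^d$ with $X\setminus\bigcup X_i$. Thus $H^0(X,\OO(\sum c_jX_j))$ is the space of polynomials in $z_1,\ldots,z_d$ with pole order at most $c_j$ along each $X_j$.

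Order $\Z^d$ lexicographically, comparing last coordinates first. For a nonzero polynomial $f$, let $\nu(f)$ be the exponent of its largest monomial, and put $\nu(f/g)=\nu(f)-\nu(g)$. If several functions have distinct values of $\nu$, the value of their sum is the largest of them. The last coordinate of $\nu(f)$ is the degree of $f$ in $z_d$, which is its pole order along $X_d$.

We will need some matrix coefficients. In an integrable module of highest weight $\varpi_\alpha$, let $v_0$ be a highest weight vector and let $v_1=p_\alpha(0)v_0$. Let $M_\alpha(g)$ be the $2\times2$ matrix obtained by applying $g$ to $v_0,v_1$ and projecting to their span along the other weight spaces, and let $\Delta_\alpha(g)$ be its upper left entry. This span and the complementary sum of weight spaces are both stable under the $SL_2$ of $\alpha$, so
\begin{equation}\label{e.same}
 M_\alpha(p_\alpha(z)g)=\begin{pmatrix}z&-1\\1&0\end{pmatrix}M_\alpha(g),\qquad
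 M_\alpha(gp_\alpha(z))=M_\alpha(g)\begin{pmatrix}z&-1\\1&0\end{pmatrix}.
\end{equation}
Similarly,
\begin{equation}\label{e.other}
 \Delta_\alpha(p_\beta(z)g)=\Delta_\alpha(g)=\Delta_\alpha(gp_\beta(z))\qquad\text{for }\beta\neq\alpha.
\end{equation}
For $g=g_{i,j}$ we also have a case of an identity of Fomin and Zelevinsky \cite[Theorem~1.17]{fz}:
\begin{equation}\label{e.det}
 \det M_\alpha(g)=\prod_{\beta\neq\alpha}\Delta_\beta(g)^{-\langle\alpha,\beta^\vee\rangle}.
\end{equation}
To see it, note that the preimage of $B^-B/B$ in a Bott-Samelson variety is open and contains $[e,\ldots,e]$. So for general $z$ we can write $g=u^-hu$, with $u^-\in U^-$, $u\in U$, and $h=\prod_\beta\beta^\vee(\Delta_\beta(g))$. Then $M_\alpha(g)=M_\alpha(u^-)M_\alpha(h)M_\alpha(u)$ has determinant $(2\varpi_\alpha-\alpha)(h)$, which is the right side of \eqref{e.det}.

By \eqref{e.same}, \eqref{e.other}, and induction on $j$,
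\begin{equation}\label{e.lead}
 \text{the leading term of }\Delta_\beta(g_{i,j})\text{ is }\prod_{i\leq k\leq j,\ \alpha_k=\beta}z_k .
\end{equation}
Finally, set
\[
 D=\prod_\beta\Delta_\beta(g_{1,d}),\qquad A=\Bbbk[z_1,\ldots,z_d][D^{-1}],\qquad \omega=\frac{dz_1\wedge\cdots\wedge dz_d}{D},
\]
the product being over all simple roots. By \eqref{e.lead}, $\nu(D)=\one=(1,\ldots,1)$.

\section{Rotating a word}\label{s.rotate}

In this section we move the last letter of the word to the front. Put $\alpha=\alpha_0=\alpha_d$ and $X'=X(\alpha_0,\ldots,\alpha_{d-1})$. This variety has coordinates $z_0,\ldots,z_{d-1}$, standard divisors $X'_0,\ldots,X'_{d-1}$, and its own $\nu'$, $D'$, $A'$, $\omega'$. Write $M_\alpha(g_{1,d-1})=\left(\begin{smallmatrix}m_{00}&m_{01}\\m_{10}&m_{11}\end{smallmatrix}\right)$; its determinant is nonzero by \eqref{e.det}. We identify the function fields of $X$ and $X'$ by imposing
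\begin{equation}\label{e.rotate}
 \Delta_\alpha(g_{0,d})=0,\qquad\text{that is,}\qquad z_0=\frac{m_{10}z_d+m_{11}}{m_{00}z_d+m_{01}}.
\end{equation}

\begin{lemma}\label{l.rotate}
We have $A'=A$ and $\omega'=\pm\omega$. For $1\leq j<d$, every rational function has the same pole order along $X_j$ and $X'_j$.
\end{lemma}

\begin{proof}
The polynomial $\Delta_\alpha(g_{0,d})$ has degree one in each of $z_0$ and $z_d$, with partial derivatives
\[
 \Delta_\alpha(g_{1,d})=m_{00}z_d+m_{01}\qquad\text{and}\qquad \Delta_\alpha(g_{0,d-1})=m_{00}z_0-m_{10}.
\]
Hence $z_0\in A$ and $z_d\in A'$. By \eqref{e.rotate}, the product of these two derivatives is $\det M_\alpha(g_{1,d-1})$. The remaining factors of $D$ and $D'$ coincide by \eqref{e.other}, and this determinant is a monomial in them by \eqref{e.det}. So $D'$ is a unit of $A$ and $D$ is a unit of $A'$, which gives $A=A'$. Differentiating \eqref{e.rotate} gives
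\[
 \frac{dz_0}{\Delta_\alpha(g_{0,d-1})}\equiv-\frac{dz_d}{\Delta_\alpha(g_{1,d})}\pmod{dz_1,\ldots,dz_{d-1}},
\]
so $\omega'=\pm\omega$.

Let $Y=X(\alpha_1,\ldots,\alpha_{d-1})$, and let $Y^\circ\subseteq Y$ be the preimage of $B^-B/B$. It contains $[e,\ldots,e]$, so it meets each standard divisor $Y_j$. At a point $x\in X$ with $\phi_d(x)=gB$, the function $z_0$ is the ratio of the coefficients of $v_1$ and $v_0$ in $gv_0$. The fiber of $X\to Y$ over a point of $Y^\circ$ has the form $u^-P_\alpha/B$ with $u^-\in U^-$, and $M_\alpha(u^-)$ is invertible. Therefore $z_0$ trivializes this $\PP^1$-bundle over $Y^\circ$, making $Y^\circ\times\A^1$ an open subset of $X$. It is also an open subset of $X'$, via $(y,z_0)\mapsto[p_0,y]$. Both $X_j$ and $X'_j$ meet it in $(Y_j\cap Y^\circ)\times\A^1$.
\end{proof}

In the notation of \eqref{e.rule}, define
\[
 \rho(n)=(-\mu_1,n'_1,\ldots,n'_{d-1}).
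\]
This map is injective. Indeed, $\rho(n)$ gives $\mu_1$; suppose $\mu_k$ has been recovered, with $k<d$. If $\alpha_k\neq\alpha$, then $\mu_{k+1}=\mu_k$, and $n'_k$ gives $n_k$. If $\alpha_k=\alpha$, the numbers $n_k$ and $\mu_{k+1}$ are determined by their minimum $\mu_k$ and their difference $n'_k+\mu_k$. At the end, $n_d=\mu_d$.

\begin{proposition}\label{p.match}
Let $n\in\Z^d$.
\begin{enumerate}
\item Some $f\in A$ has $\nu(f)=n$ and $\nu'(f)=\rho(n)$.
\item Suppose $0\neq f\in A$ has $\nu(f)\leq n$ and $\nu'(f)\leq\rho(n)$. If either inequality is an equality, so is the other.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find $\nu'(\Delta_\alpha(g_{i,d}))$. For $0\leq i\leq d$, put $t_i=\Delta_\alpha(g_{i,d})/\Delta_\alpha(g_{i,d-1})$, so $t_0=0$. If $\alpha_{i-1}\neq\alpha$, then $t_i=t_{i-1}$ by \eqref{e.other}. If $\alpha_{i-1}=\alpha$, then \eqref{e.same} gives
\[
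 t_i-t_{i-1}=\frac{\det M_\alpha(g_{i,d-1})}{\Delta_\alpha(g_{i,d-1})\,\Delta_\alpha(g_{i-1,d-1})}.
\]
This is a function of $z_0,\ldots,z_{d-1}$, and by \eqref{e.det} and \eqref{e.lead} its leading monomial is
\[
 z_{i-1}^{-1}\prod_{i\leq k<d}z_k^{-\langle\alpha,\alpha_k^\vee\rangle}.
\]
Each earlier nonzero difference has a smaller leading monomial: the exponents of $z_i,\ldots,z_{d-1}$ are the same, while that of $z_{i-1}$ is $-2$. So the displayed monomial is also the leading monomial of $t_i$. Thus, when $\alpha_{i-1}=\alpha$, the $\nu'$-leading monomial of $\Delta_\alpha(g_{i,d})$ is
\begin{equation}\label{e.newlead}
 \prod_{i-1\leq k<d,\ \alpha_k=\alpha}z_k^{-1}\ \cdot\prod_{i\leq k<d,\ \alpha_k\neq\alpha}z_k^{-\langle\alpha,\alpha_k^\vee\rangle}.
\end{equation}

Taking $i=1$, and using \eqref{e.lead} for the other factors of $D$, we get $\nu'(D)=\rho(\one)$. Also $\rho(n+\one)=\rho(n)+\rho(\one)$. Multiplying by a power of the unit $D$, we may therefore assume that $n\in\N^d$, and in (2) that $f$ is a polynomial.

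Set $\mu_0=0$, and define
\[
 f_n=\prod_{k<d,\ \alpha_k\neq\alpha}z_k^{n_k}\ \cdot\prod_{1\leq k<d,\ \alpha_k=\alpha}z_k^{n_k-\mu_k}\ \cdot\prod_{i=1}^d\Delta_\alpha(g_{i,d})^{\mu_i-\mu_{i-1}}.
\]
All exponents are nonnegative, and $\mu_i=\mu_{i-1}$ unless $\alpha_{i-1}=\alpha$. Summing exponents, \eqref{e.lead} gives $\nu(f_n)=n$ and \eqref{e.newlead} gives $\nu'(f_n)=\rho(n)$. This proves (1).

The $f_m$, for $m\in\N^d$, form a basis of $\Bbbk[z_1,\ldots,z_d]$, since each monomial is the leading monomial of exactly one of them. Each of $\nu$ and $\nu'$ takes distinct values on this basis. So under the hypotheses of (2), every $f_m$ occurring in $f$ has $m\leq n$ and $\rho(m)\leq\rho(n)$, and either equality holds if and only if $f_n$ occurs.
\end{proof}

\section{Sections of line bundles}\label{s.sections}

Rotating repeatedly produces the words $(\alpha_{j+1},\ldots,\alpha_d,\alpha_1,\ldots,\alpha_j)$, for $j=d,d-1,\ldots,1$. Each gives a system of coordinates on $\Bbbk(X)$, which we call the $j$th system; let $\nu_j$ and $D_j$ be its $\nu$ and $D$. By Lemma~\ref{l.rotate}, all the systems have the same ring $A$ and, up to sign, the same form $\omega$. By the same lemma, the last coordinate of $\nu_j(f)$ is the pole order of $f$ along $X_j$.

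Proposition~\ref{p.match} handles two consecutive systems. Frobenius splitting lets us handle all of them together, by taking weighted averages of degrees.

\begin{lemma}\label{l.glue}
Assume $\Bbbk$ has characteristic $p>0$. Let $f,g\in A$ satisfy $\nu_j(f)=\nu_j(g)=n$ for some $j$. Then there is $h\in A$ with $\nu_j(h)=n$ and
\[
 \nu_i(h)\leq\min\{\nu_i(f),\nu_i(g)\}\qquad\text{for all } i.
\]
If $n\in\N^d$, one can take $h$ to be a polynomial in the $j$th system.
\end{lemma}

\begin{proof}
We use the Cartier operator $C$ on rational $d$-forms \cite[\S1.3]{bk}. It is additive, it satisfies $C(u^p\eta)=uC(\eta)$, and in any system of coordinates it sends $z^a\,\frac{dz}{z}$ to $z^{a/p}\,\frac{dz}{z}$ if $a\in p\Z^d$, and to zero otherwise. Here $\frac{dz}{z}$ is the wedge product of the forms $dz_k/z_k$. For $q=p^e$, define $\tau_q$ by $C^e(u\omega)=\tau_q(u)\omega$. This map is the same for all our systems. In the $i$th system, whenever $D_i^{q-1}u$ is a polynomial,
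\begin{equation}\label{e.trace}
 \tau_q(u)=\Tr(D_i^{q-1}u),
\end{equation}
where $\Tr$ sends $cz^{qa+(q-1)\one}$ to $c^{1/q}z^a$ and kills all other monomials.

Assigning positive integer weights to the coordinates of the $i$th system defines a degree on polynomials, and hence on their quotients. Call it \emph{admissible} if $\deg D_i=\deg z^{\one}$. Rapidly increasing weights put any given finite set of monomials in strict lexicographic order, so admissible degrees exist. For an admissible degree,
\begin{equation}\label{e.degree}
 \deg\tau_q(u)\leq\tfrac1q\deg u\qquad\text{for all } u\in A.
\end{equation}
For polynomials this follows from \eqref{e.trace}, and the general case follows from $\tau_q(D_i^{qN}u)=D_i^N\tau_q(u)$.

Multiplying $f$ and $g$ by a power of $D_j$ if necessary, assume $n\in\N^d$. Fix an admissible degree for the $j$th system. Let $V$ be the set of polynomials $h$ in that system with
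\[
 \nu_j(h)=n\qquad\text{and}\qquad\deg h\leq\max\{\deg z^n,\deg f,\deg g\}.
\]
It contains $z^n$ and spans a finite-dimensional space. If $h\in V$ and $q$ is large, then $\tau_q(h^{q-1}f)\in V$. Indeed, $D_j^{q-1}h^{q-1}f$ is a polynomial with leading exponent $qn+(q-1)\one$, so we can apply \eqref{e.trace} and \eqref{e.degree}.

Choose $N$ so that, for each $i$, the set $D_i^N\cdot(V\cup\{f,g\})$ consists of polynomials in the $i$th system. Only finitely many monomials occur in them. So there is an admissible degree $\deg_i$ for the $i$th system which takes finitely many values on $V\cup\{f,g\}$, and compares any two elements of this set exactly as $\nu_i$ does.

Now choose $h\in V$ minimizing $\sum_i\deg_ih$, and put $\tilde h=\tau_q(h^{q-1}f)\in V$, with $q$ large. By \eqref{e.degree},
\[
 \deg_i\tilde h\leq\deg_ih+\tfrac1q(\deg_if-\deg_ih).
\]
Degrees are integers, so $\deg_i\tilde h\leq\deg_ih$ for all $i$, and the inequality is strict if $\deg_if<\deg_ih$. By minimality the latter never happens. Hence $\nu_i(h)\leq\nu_i(f)$ for all $i$. The same argument applies to $g$.
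\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $n\in\N^d$, put $n^{(d)}=n$ and $n^{(j-1)}=\rho(n^{(j)})$, using at each step the map $\rho$ of the current word. In \eqref{e.rule}, an entry is never affected by the entries to its left. So the letters already moved to the front play no role, and the last coordinate of $n^{(j)}$ is $\delta_j(n)$.

Suppose first that the characteristic is positive. We claim there is a polynomial $\theta_n\in\Bbbk[z_1,\ldots,z_d]$ with
\[
 \nu_j(\theta_n)=n^{(j)}\qquad\text{for all } j.
\]
Assume $f\in A$ satisfies $\nu_i(f)=n^{(i)}$ for $i\geq j$, where $j>1$; for $j=d$, take $f=z^n$. Proposition~\ref{p.match}(1) gives $g\in A$ with $\nu_i(g)=n^{(i)}$ for $i=j,j-1$. Lemma~\ref{l.glue} then gives $h\in A$ with $\nu_i(h)\leq n^{(i)}$ for all $i\geq j-1$, and equality for $i=j$. By Proposition~\ref{p.match}(2), equality spreads from each index to its neighbors, so it holds for all $i\geq j-1$. By induction, some element of $A$ has all the required values. Apply Lemma~\ref{l.glue} once more, with $j=d$ and with $f=g$ equal to this element. The result is a polynomial, and equality spreads as before. This proves the claim.

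Since $\nu_d(\theta_n)=n$, the $\theta_n$ form a basis of $\Bbbk[z_1,\ldots,z_d]$. Since $\rho$ is injective, each $\nu_j$ takes distinct values on this basis. Hence $\nu_j$ of a linear combination is the largest $n^{(j)}$ that occurs, and its pole order along $X_j$ is the largest $\delta_j(n)$ that occurs. So the $\theta_n$ with $\delta_j(n)\leq c_j$ for all $j$ form a basis of $H^0(X,\OO(\sum c_jX_j))$.

The varieties $X(\ul\alpha)$ in all characteristics, with their standard divisors, are the geometric fibers of one smooth projective scheme over $\Z$ \cite{jantzen,mathieu}. By semicontinuity, for fixed $c_1,\ldots,c_d$ the value of $h^0$ in characteristic zero equals its value in all large characteristics. So the formula holds in characteristic zero as well.

The effective classes in $\Pic X=\Z^d$ are therefore exactly the elements of $\delta(\N^d)+\N^d$. The map $\delta$ is built from rational linear maps and minima, so a subdivision as in the theorem exists. The cone spanned by the effective classes then has the stated finite set of generators, and in particular it is closed.
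\end{proof}

\begin{example}
For $X(\alpha,\alpha)\isom\PP^1\times\PP^1$, we have $\delta(n)=(\max\{n_1,n_2\}-2n_2,\ n_2)$. The four sections of the diagonal class $X_2$ correspond to $n=(0,0)$, $(0,1)$, $(1,1)$, $(2,1)$, and the effective cone is spanned by $X_1$ and $X_2-X_1$.
\end{example}

\begin{example}
In type $A_2$, the word $(\alpha,\beta,\alpha,\beta)$ has $\delta(0,0,0,1)=(-1,0,1,1)$, which is the class of $\Sigma_4$ found in \cite[Example~4.3]{anderson}. For $(\alpha,\beta,\alpha,\alpha,\alpha)$, the rule \eqref{e.rule} gives
\[
 (0,0,0,0,1)\mapsto(0,0,0,-1)\mapsto(2,-1,2)\mapsto(-2,1)\mapsto(-1).
\]
Reading off the last entries, $-X_1+X_2+2X_3-X_4+X_5$ is effective. This is the class of the divisor $E_{35}$ in the next section.
\end{example}

\section{Example: points on a moving line}\label{s.example}

Let $G=SL_3$. A flag is a point on a line in $\PP^2$; let $(x_0,L_0)$ be the flag fixed by $B$, and label the roots so that $\alpha$ moves the point and $\beta$ moves the line. For the word of Theorem~\ref{t.false},
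\[
 X=\{\,(x_1,L,x_3,\ldots,x_d)\mid x_1\in L_0\ \text{ and }\ x_1,x_3,\ldots,x_d\in L\,\}.
\]
The standard divisors are
\[
 X_1=\{x_1=x_0\},\quad X_2=\{L=L_0\},\quad X_3=\{x_3=x_1\},\quad X_k=\{x_k=x_{k-1}\}\ \ (k\geq4).
\]
We have $w_k=w_{k-1}$ exactly when $k\geq4$, and then $X(w_ks_\alpha)=X(s_\alpha s_\beta)$ consists of the flags whose point is on $L_0$. Its preimage under $\phi_k$ is $X_2\cup\{x_k=x_1\}$, so
\[
 \Sigma_k=\{x_k=x_1\}\qquad(k\geq4).
\]

\begin{proof}[Proof of Theorem~\ref{t.false}]
For $3\leq i<j\leq d$, consider the prime divisor $E_{ij}=\{x_i=x_j\}$. Let $H_k$ and $H$ be the pullbacks of the hyperplane classes by the maps $x_k$ and $L$ to the plane and the dual plane. The points $x_i$ and $x_j$ give line subbundles of the rank-two bundle given by $L$. Their wedge product $[x_i,x_j]\colon\OO(-H_i-H_j)\to\OO(-H)$ cuts out $E_{ij}$, so
\[
 E_{ij}\sim H_i+H_j-H.
\]

Fix a point $y\notin L_0$. For $k\geq3$ other than $i,j$, fix lines $L_k$ not through $y$, distinct from each other and from $L_0$. Let $L$ run through the pencil of lines through $y$, and set
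\[
 x_i=x_j=y,\qquad x_1=L\cap L_0,\qquad x_k=L\cap L_k .
\]
This defines a curve $\Gamma\isom\PP^1$ in $X$ with $H_i\cdot\Gamma=H_j\cdot\Gamma=0$ and $H\cdot\Gamma=1$. Hence
\[
 E_{ij}\cdot\Gamma=-1.
\]
At a general point of $\Gamma$ we have $L\neq L_0$, and the only coincidence among $x_0,x_1,x_3,\ldots,x_d$ is $x_i=x_j$. So for $(i,j)=(3,5)$, the curve $\Gamma$ lies in none of the $X_k$ or $\Sigma_k$, and meets all of them nonnegatively. Therefore $E_{35}$ is not in the cone they generate, and (A) is false.

For any $i<j$, the curves $\Gamma$ sweep out a dense subset of $E_{ij}$ as $y$ and the $L_k$ vary. An effective divisor equivalent to $NE_{ij}$, with $N>0$, meets them all negatively, so it contains $E_{ij}$; by induction on $N$ it equals $NE_{ij}$. Since $\Eff(X)$ is generated by finitely many effective classes (Theorem~\ref{t.main}), the $\binom{d-2}{2}$ divisors $E_{ij}$ span distinct extremal rays.
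\end{proof}

\begin{remark}
The gap in \cite{anderson} is in the proof of Proposition~3.4. There a divisor is moved by a fiberwise $\G_m$-action, defined only over an open subset of the base of a $\PP^1$-bundle. The fiber at $t=1$ of the closure of the resulting family is taken to be the original divisor, but it can have extra components. For $E_{35}$, with $d=5$, the action moves $x_5$ along $L$ with fixed points $x_1$ and $x_4$, and the family is
\[
 [x_5,x_4]\,[x_3,x_1]=t\,[x_3,x_4]\,[x_5,x_1].
\]
At $t=1$, the Pl\"ucker relation turns this into $[x_5,x_3]\,[x_4,x_1]=0$. So the degeneration shows only that $E_{35}+\Sigma_4\sim X_3+X_5$.
\end{remark}

\section{Extremal rays and dense $B$-orbits}\label{s.orbit}

Theorem~\ref{t.true} follows from the next two propositions. The first applies in particular to $E=\Sigma_i$. It uses the product decomposition over the open cell, as does \cite[Lemma~3.1]{anderson}.

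\begin{proposition}
If $E\subseteq X$ is a prime divisor and $\phi_i(E)$ is disjoint from $X(w_i)^\circ$ for some $i$, then $E$ spans an extremal ray of $\Eff(X)$.
\end{proposition}

\begin{proof}
Let $X^\circ=\phi_i^{-1}X(w_i)^\circ$ and $F=\phi_i^{-1}(w_i)$. The action gives an isomorphism $U^{w_i}\times F\isom X^\circ$, so the projective scheme $F$ is integral. The divisor $E$ is a component of $X\setminus X^\circ$, so it is $B$-invariant.

Since $\Eff(X)$ is generated by finitely many effective classes, it is enough to show that if $NE\sim E_1+E_2$ with $E_1,E_2$ effective, then both are equivalent to multiples of $E$. By Borel's fixed point theorem in $|E_1|$ and $|E_2|$, we may assume both are $B$-invariant. A rational function $f$ with divisor $E_1+E_2-NE$ is then a $B$-eigenvector, hence $U$-invariant. It is regular on $X^\circ$, hence constant on $F$, hence constant on $U\cdot F=X^\circ$. So $E_1+E_2=NE$ as divisors.
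\end{proof}

The hypothesis of the second proposition is a case of the criterion for a dense orbit in \cite[Proposition~6.1]{anderson}. We need to identify the orbit as well.

\begin{proposition}
Let $I=\{i\mid w_i=w_{i-1}\}$. If the roots $w_i(\alpha_i)$, $i\in I$, are linearly independent, then the complement of the divisors $X_i$ and $\Sigma_i$ is a single $B$-orbit, and these divisors generate $\Eff(X)$.
\end{proposition}

\begin{proof}
Let $\Omega_i$ be the corresponding complement in $X(\alpha_1,\ldots,\alpha_i)$. Put $U_w=U\cap wUw^{-1}$, and let $T_i\subseteq T$ be the common kernel of the roots $w_k(\alpha_k)$ with $k\in I$ and $k\leq i$. We show by induction that $\Omega_i$ is a $B$-orbit, containing a point $y_i$ over $w_i$ which is fixed by $U_{w_i}$ and $T_i$. This is trivial for $i=0$. For the inductive step, write $w=w_{i-1}$ and $\alpha=\alpha_i$, and identify the fiber over $y_{i-1}$ with the curve $K=wP_\alpha/B$.

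If $i\notin I$, then $\Omega_i$ meets this fiber in $K\setminus\{w\}$. The root subgroup of $w(\alpha)$ lies in $U_w$ and acts transitively on this set. Since $U_{w_i}\subseteq U_w$, we can take $y_i=(y_{i-1},w_i)$.

If $i\in I$, then $\Omega_i$ meets the fiber in $K\setminus\{w,ws_\alpha\}$. By linear independence, $w(\alpha)$ maps $T_{i-1}$ onto $\G_m$, so $T_{i-1}$ acts transitively on this set. Take $u\neq e$ in the root subgroup of the positive root $-w(\alpha)$, and set $y_i=u\cdot(y_{i-1},u^{-1}w)$. The group $U_w$ is now the intersection of $U$ with the unipotent radical of $wP_\alpha w^{-1}$. So $U_w$, like $T_i$, acts trivially on $K$ and is normalized by $u$. Both groups therefore fix $y_i$.

Thus the $X_i$ and $\Sigma_i$ are the only $B$-invariant prime divisors. Every nonempty complete linear system has a $B$-invariant member, so they generate $\Eff(X)$.
\end{proof}

\end{document}
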